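\documentclass[preprint,10pt,number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Multivariate geometric distributions, finite exchangeability, and sharp de Finetti bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchangeable narrow- and wide-sense geometric laws are parameterized by log-monotone, resp.\ monotone, sequences. If the sequence is infinite, the components are i.i.d.\ conditioned on a random walk. We determine how far a $k$-variate margin of a $d$-variate law can be from this representation when $d$ is finite.

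For the wide-sense family, the largest distance in relative entropy is computed exactly for all $k\le d$. For the narrow-sense family it is of order $k^3/d^2$, with asymptotic constant $1/18$. In total variation, both distances are determined up to a factor $1+o(1)$ as $k\to\infty$, uniformly in $d\geq k$. The critical dimension is $k\asymp d^{1/2}$ in the wide sense and $k\asymp d^{2/3}$ in the narrow sense. The approximating laws stay in the respective family, whereas the lower bounds hold against all mixtures of i.i.d.\ laws. The narrow-sense results carry over to Marshall--Olkin distributions.
\end{abstract}

\begin{keyword}
multivariate geometric law \sep Marshall--Olkin law \sep lack-of-memory \sep finite de Finetti theorem \sep relative entropy \sep total variation
\MSC[2020] 60G09 \sep 62H05
\end{keyword}
\end{frontmatter}

\section{Introduction}

The laws on $\IN^d$ with the multivariate lack-of-memory (LM) property form the wide-sense ($\cW$) geometric family, which is generated by the multinomial trials of \cite{arnold75}. Discretizing the exponential shock model of \cite{marshall67} yields the smaller narrow-sense ($\cN$) family. Mai, Scherer, and Shenkman \cite{mss} characterize the exchangeable members of these families by monotone, resp.\ log-monotone, sequences. They further show that the infinitely extendible members are the first-passage laws of non-decreasing random walks, with infinitely divisible increments in the narrow-sense case; parts of this go back to \cite{esary73,gnedin08}. Simpler derivations for LM laws are given in \cite{shenkman17,shenkman20}, an extendibility criterion for Marshall--Olkin laws in \cite{mai13}, and generalizations in \cite{mai16,brueck23}. For a survey, see \cite{mai20}. These results decide whether a law has a conditionally i.i.d.\ representation. They do not say how much is lost by using one when the law extends only to a large finite dimension.

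This question is the subject of finite de Finetti theorems. Write $(x)_r:=x(x-1)\cdots(x-r+1)$. By \cite{diaconis80}, the $k$-variate margin of an exchangeable $d$-variate law is within $1-(d)_k/d^k$ of a mixture of i.i.d.\ laws in total variation. In relative entropy the bound is $\ln(d^k/(d)_k)$, see \cite{song24,gavalakis24}. Both bounds are optimal among all exchangeable laws. The refinements in terms of the size of the state space or the entropy of a component, reviewed in \cite{gavalakis24}, are not uniform over the geometric families. Moreover, the classical approximation resamples from the empirical distribution, which in general destroys the LM property. We are not aware of a finite de Finetti theorem within either family. Our contributions are the following.
\begin{itemize}
\item \textbf{Approximation within the family:} All upper bounds are achieved by extendible geometric laws of the same type. All lower bounds hold against arbitrary mixtures of i.i.d.\ laws (see Definition \ref{def}).
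\item \textbf{Wide-sense laws:} The largest relative entropy is found in closed form for all $k\le d$, together with an extremal law (see Theorem \ref{kl}). For $k=o(d)$, it is asymptotically half of the general bound. The largest total variation distance is asymptotic to $1-e^{-k^2/(4d)}$ (see Theorem \ref{tv}).
\item \textbf{Narrow-sense laws:} Log-monotonicity improves the order $k^2/d$ of the general bounds to $k^3/d^2$ in relative entropy and to $k^{3/2}/d$ in total variation. Both orders are optimal. We find the asymptotic constants, $1/18$ and $1/(6\sqrt e)$, and the limit of the total variation distance in the critical range $k\asymp d^{2/3}$ (see Theorems \ref{kl} and \ref{tv}).
\end{itemize}

\section{Exchangeable distributions with limited memory}
\label{sec:model}

Throughout, $d\geq2$, $1\le k\le d$, and $N:=d-1$. Relative entropy is denoted by $D(P\|Q)$, and $\|P-Q\|:=\sup_A|P(A)-Q(A)|$. We write $\Bin_{l,p}$ and $\Poi_x$ for the binomial and Poisson laws, and $\Hyp_{n,r,l}$ for the law of the number of marked items in $l$ draws without replacement from $n$ items, $r$ of which are marked. Stam's inequality \cite{stam78} states that
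\begin{gather}
D(\Hyp_{n,r,l}\|\Bin_{l,r/n})\le\frac{l(l-1)}{2(n-1)(n-l+1)},\qquad 2\le l\le n.
\label{stam}
\end{gather}

We recall Theorem 3.5 of \cite{mss}. With $0=n_{(0)}\le n_{(1)}\le\ldots\le n_{(d)}$ the ordered arguments, an exchangeable geometric law has survival function
\begin{gather*}
\IP(\tau_1>n_1,\ldots,\tau_d>n_d)=\prod_{j=1}^d\beta_j^{\,n_{(d-j+1)}-n_{(d-j)}},\qquad \beta_0=1>\beta_1 .
\end{gather*}
Let $\nabla x_j:=x_j-x_{j+1}$. The family $\mathcal G^{\mathcal{W,X}}_d$ is given by $\nabla^m\beta_{d-m}\geq0$ for $0\le m\le d$. The (non-degenerate) family $\mathcal G^{\mathcal{N,X}}_d$ is given by positive sequences with $\nabla^m\ln\beta_{d-m}\geq0$ for $1\le m\le d$. The extendible families $\mathcal G^{\mathcal{W,E}}_k$ and $\mathcal G^{\mathcal{N,E}}_k$ consist of the $k$-variate laws whose parameters continue to an infinite sequence satisfying the respective conditions for every $d$. By Theorem 4.6 of \cite{mss}, both lie in the set $\mathcal C_k$ of mixtures of i.i.d.\ laws on $\IN^k$.

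\begin{definition}[Distance from extendibility]\label{def}
Let $P_k$ denote the $k$-variate margin of $P$. For $\star\in\{\cN,\cW\}$, set
\begin{gather*}
D^\star(k,d):=\sup_{P}\inf_{Q}D(P_k\|Q),\qquad
\Delta^\star(k,d):=\sup_{P}\inf_{Q}\|P_k-Q\|,
\end{gather*}
where $P$ ranges over $\mathcal G^{\star,\mathcal X}_d$ and $Q$ over $\mathcal G^{\star,\mathcal E}_k$.
\end{definition}

Every lower bound below is proved for all $Q\in\mathcal C_k$. Hence, \emph{Theorems \ref{kl} and \ref{tv} remain true if $Q$ ranges over $\mathcal C_k$}. In both versions, the distances are non-decreasing in $k$.

\begin{remark}[Stochastic models and their approximations]\label{models}\upshape\text{}
\begin{itemize}
\item[($\cN$)] Let $R$ be $\{0,\ldots,N\}$-valued. Let each set of $r+1$ components be hit by an independent Poisson stream of shocks with intensity $\IP(R=r)/\binom Nr$, and let $X_i$ be the first time at which component $i$ is hit. Then $X$ has an exchangeable Marshall--Olkin law with unit exponential margins. By the shock construction in \cite{mss}, $\mathcal G^{\mathcal{N,X}}_d$ consists of the laws of $\lceil X/\delta\rceil$, for all $R$ and all $\delta>0$.

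The number $J_t$ of survivors among the first $k$ components is a Markov chain, cf.\ \cite{sloot22}. In state $j$, a uniformly chosen block of $s+1$ survivors dies at rate $a_j(s)$, where
\begin{gather}
a_j(s):=\frac{j}{s+1}\IE\Hyp_{N,R,j-1}(s),\qquad b_j(s):=\frac{j}{s+1}\IE\Bin_{j-1,Y}(s).
\label{rates}
\end{gather}
Here, $Y$ is any $[0,1]$-valued random variable, and $b_j(s)$ are the rates of the $k$-variate Marshall--Olkin vector $\hat X$ in which each set of size $s+1$ is hit with intensity $\IE[Y^s(1-Y)^{k-1-s}]$. The law of $\lceil\hat X/\delta\rceil$ lies in $\mathcal G^{\mathcal{N,E}}_k$, because $\nabla^m\ln\beta_j=\delta\,\IE[Y^{m-1}(1-Y)^j]$. Rounding increases neither distance, so upper bounds may be proved in continuous time.
\item[($\cW$)] Let $M_1,M_2,\ldots$ be i.i.d.\ copies of $M$, where $\IP(M=m)=\binom dm\nabla^m\beta_{d-m}$. In round $t$, a uniformly chosen set of $M_t$ components is hit, and $\tau_i$ is the first round in which $i$ is hit. This generates $P\in\mathcal G^{\mathcal{W,X}}_d$. If instead, given $M_t$, the components are hit independently with probability $M_t/d$, one obtains a law $\hat P_k\in\mathcal G^{\mathcal{W,E}}_k$ with parameters $\IE(1-M/d)^j$. It has the same univariate margins as $P$.
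\end{itemize}
\end{remark}

We record two facts about the chains in (\ref{rates}). First, if $\Psi(n)$ is the total jump rate in state $n$, then
\begin{gather}
\IE(J_t)_n=(k)_n\,e^{-\Psi(n)t},\qquad 1=\Psi(1)\le\Psi(n)\le n.
\label{moments}
\end{gather}
Second, the likelihood ratio of two jump chains, see \cite{bremaud81}, shows that the relative entropy of the chain with rates $a$ with respect to the chain with rates $b$ is
\begin{gather}
\IE\int_0^\infty\sum_s\eta\big(a_{J_t}(s),b_{J_t}(s)\big)\,dt,\qquad \eta(a,b):=a\ln\frac ab-a+b\le\frac{(a-b)^2}{b},
\label{girsanov}
\end{gather}
where $J$ has rates $a$. Both $\eta$ and its upper bound are non-negative, jointly convex, and homogeneous.

The narrow-sense lower bounds use only the pattern of ties of a vector, i.e.\ the multiplicities $I_1,I_2,\ldots$ of its distinct values in increasing order. For extendible Marshall--Olkin laws, these are the regenerative compositions of \cite{gnedin05}. The patterns of $X$ and $\lceil X/\delta\rceil$ agree with probability tending to one as $\delta\to0$. Hence, the expectation of a test based on the pattern may be computed in continuous time.

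\begin{lemma}[Ties under conditional independence]\label{ties}
For $j\geq3$, choose $\rho_j\in\mathbb R$ and set
\begin{gather*}
\varphi_j(1):=\tfrac16\rho_j^2(j-1)(j-2),\qquad \varphi_j(2):=-\tfrac23\rho_j(j-2),\qquad\varphi_j(3):=1 .
\end{gather*}
In all other cases, set $\varphi_j(i):=0$. Under every $Q\in\mathcal C_k$,
\begin{gather*}
\IE_Q[\varphi_j(I_n)\,|\,I_1,\ldots,I_{n-1}]\geq0,\qquad\text{where } j=k-I_1-\ldots-I_{n-1}.
\end{gather*}
\end{lemma}
\begin{proof}
It suffices to consider i.i.d.\ components. Given the past, with $j\geq3$ survivors, the number of deaths at time $t$ is $\Bin_{j,x}$-distributed, where $x$ is the hazard rate at $t$. Further,
\begin{gather*}
\sum_{i\geq1}\Bin_{j,x}(i)\,\varphi_j(i)=\binom j3x(1-x)^{j-3}\big(x-\rho_j(1-x)\big)^2\geq0 .
\end{gather*}
Summation over the possible times of the $n$-th block gives the claim.\qed
\end{proof}

\section{Approximation in relative entropy}
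\label{sec:kl}

For $x\in(0,1]$ and $0\le j\le d$, define
\begin{gather*}
\psi(x):=1+\frac{1-x}{x}\ln(1-x)=\sum_{r\geq1}\frac{x^r}{r(r+1)},\qquad
V(j):=\sum_{l=1}^j\Big(\psi\Big(\frac ld\Big)-\psi\Big(\frac1d\Big)\Big).
\end{gather*}

\begin{theorem}[Distance in relative entropy]\label{kl}\text{}
\begin{itemize}
\item[($\cN$)] We have $D^\cN(k,d)=0$ for $k\le2$, and
\begin{gather*}
\frac{3d-k}{3d+k}\cdot\frac{k(k-1)(k-2)}{18\,d^2}\le D^\cN(k,d)\le\frac{8k^3}{d^2},\qquad 3\le k\le d .
\end{gather*}
If $k\to\infty$ and $k/d\to0$, then $D^\cN(k,d)\sim k^3/(18\,d^2)$.
\item[($\cW$)] For all $1\le k\le d$,
\begin{gather*}
D^\cW(k,d)=V(k).
\end{gather*}
More precisely, $D(P_k\|\hat P_k)\le V(k)$ for every $P\in\mathcal G^{\mathcal{W,X}}_d$. If $P$ has parameters $\beta_j=1-j/d$, then $D(P_k\|Q)\geq V(k)$ for every $Q\in\mathcal C_k$.
\end{itemize}
\end{theorem}
\begin{proof} See \ref{app:kl}.\qed
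\end{proof}

For $2\le k=o(d)$, we have $V(k)\sim k(k-1)/(4d)$, whereas $\ln(d^k/(d)_k)\sim k(k-1)/(2d)$. At the other end of the range, $V(d)\sim(2-\pi^2/6)\,d$. The upper bound in $(\cW)$ rests on the next lemma, which bounds the relative entropy produced in one round by the expected decrease of $V$.

\begin{lemma}[One round of the wide-sense model]\label{round}
Let $0\le m,j\le d$ and $I\sim\Hyp_{d,m,j}$. Then,
\begin{gather*}
H(m,j):=D(\Hyp_{d,m,j}\|\Bin_{j,m/d})\le V(j)-\IE V(j-I),
\end{gather*}
with equality for $m=1$.
\end{lemma}
\begin{proof} See \ref{app:kl}.\qed
\end{proof}

\begin{example}[Extremal laws]\upshape
The parameters $\beta_j=1-j/d$ correspond to $M\equiv1$. Here, $\tau_i$ is the time at which a coupon collector first draws coupon $i$, so no two components are equal. The lower bound in $(\cN)$ comes from $R\equiv1$ and $\delta\to0$. Here, each shock hits a pair, so no three components of $X$ are equal.
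\end{example}

\section{Approximation in total variation}
\label{sec:tv}

In the narrow-sense case, the distance is governed by the number of triple ties. For $r>0$, let $\langle r\rangle:=\lfloor r\rfloor(2r-\lfloor r\rfloor-1)$. This is the smallest value of $\IE(R)_2$ among $\IN_0$-valued $R$ with mean $r$, attained when $R\in\{\lfloor r\rfloor,\lceil r\rceil\}$. Define
\begin{gather*}
\Phi(\lambda):=\sup_{r>0}\big\|\Poi_{\lambda\langle r\rangle}-\Poi_{\lambda r^2}\big\|,\qquad\lambda>0 .
\end{gather*}

\begin{lemma}[The limit profile]\label{profile}
The function $\Phi$ is non-decreasing, subadditive, and continuous. With $\mathrm N(m,1)$ denoting the normal law,
\begin{gather*}
\max\big\{1-e^{-\lambda},\,\|\mathrm N(0,1)-\mathrm N(\sqrt\lambda,1)\|\big\}\le\Phi(\lambda)\le\sqrt\lambda .
\end{gather*}
Moreover, $\Phi(\lambda)\sim\sqrt{\lambda/(2e)}$ as $\lambda\to0$.
\end{lemma}
\begin{proof} See \ref{app:tv}.\qed
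\end{proof}

\begin{theorem}[Distance in total variation]\label{tv}
There are absolute constants $c,C>0$ such that the following holds. Both asymptotic equivalences refer to $k\to\infty$ and are uniform in $d\geq k$.
\begin{itemize}
\item[($\cN$)] For $3\le k\le d$, we have $c\min\{1,k^{3/2}/d\}\le\Delta^\cN(k,d)\le\min\{1,k^{3/2}/d\}$. Further,
\begin{gather*}
\Delta^\cN(k,d)\sim\Phi\Big(\frac{k^3}{18\,d^2}\Big).
\end{gather*}
\item[($\cW$)] For $1\le k\le d$, we have $\big|\Delta^\cW(k,d)-(1-e^{-k(k-1)/(4d)})\big|\le Ck^{3/2}/d$. Further,
\begin{gather*}
\Delta^\cW(k,d)\sim1-e^{-k^2/(4d)} .
\end{gather*}
\end{itemize}
\end{theorem}
\begin{proof} See \ref{app:tv}.\qed
\end{proof}

In particular, $\Delta^\cN(k,d)\sim k^{3/2}/(6\sqrt e\,d)$ if $k\to\infty$ and $k=o(d^{2/3})$. Table \ref{tab} compares the two families with general exchangeable laws. For bounded $k\geq3$, we obtain $D^\cN$ and $\Delta^\cN$ only up to constant factors, and likewise $D^\cN$ for $k\asymp d$. The sharp constant of $\Delta^\cW$ for bounded $k$ is also left open.

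\begin{table}[h]
\caption{Asymptotic worst-case distance from conditional independence.}\label{tab}
\centering
\begin{tabular}{c|c|c|c}
 & \emph{relative entropy} & \emph{total variation} & \emph{vanishing}\\
 & $(1\ll k\ll d)$ & $(k\to\infty)$ & \emph{if and only if}\\ \hline
exchangeable \cite{diaconis80,song24} & $k^2/(2d)$ & $1-e^{-k^2/(2d)}$ & $k=o(d^{1/2})$\\
$\mathcal G^{\mathcal{W,X}}$ & $k^2/(4d)$ & $1-e^{-k^2/(4d)}$ & $k=o(d^{1/2})$\\
$\mathcal G^{\mathcal{N,X}}$ & $k^3/(18d^2)$ & $\Phi(k^3/(18d^2))$ & $k=o(d^{2/3})$
\end{tabular}
\end{table}

\begin{remark}[Marshall--Olkin distributions]\upshape
The parts $(\cN)$ of Theorems \ref{kl} and \ref{tv} hold verbatim for exchangeable Marshall--Olkin laws, approximated either by extendible Marshall--Olkin laws or by mixtures of i.i.d.\ laws on $(0,\infty)^k$. Indeed, the proofs are carried out in continuous time, and Lemma \ref{ties} extends to $(0,\infty)^k$ by rounding to ever finer grids.
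\end{remark}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\section{Proofs from Section \ref{sec:kl}}
\label{app:kl}

For $0\le i\le n$, let $U(n,i):=\ln(n^i/(n)_i)\geq0$. This function is non-decreasing and convex in $i$, and non-increasing in $n$. On the support of $\Hyp_{n,r,l}$,
\begin{gather}
\ln\frac{\Hyp_{n,r,l}(s)}{\Bin_{l,r/n}(s)}=U(n,l)-U(r,s)-U(n-r,l-s).
\label{ratio}
\end{gather}

\medskip
\noindent\textsc{Proof of Lemma \ref{round}.}
We start from (\ref{ratio}), as in \cite{johnson24}, and expand $U$ in falling factorials. The second forward difference of $U(n,\cdot)$ at $i$ is $\int_0^1(n-i-1+u)^{-1}du$. Hence, Newton's formula gives
\begin{gather*}
U(n,i)=\sum_{r=2}^n\frac{g_r(n)}{r(r-1)}\frac{(i)_r}{(n)_r},\qquad g_r(n):=n\int_0^1\prod_{l=1}^{r-1}\frac{n-l}{n-l+u}\,du .
\end{gather*}
Put $g_r(n):=0$ for $n<r$, and $w_r:=(j)_r/(d)_r$, which is non-increasing in $r$. Since $\IE(I)_r=(m)_rw_r$ and $\IE(j-I)_r=(d-m)_rw_r$,
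\begin{gather*}
H(m,j)=\sum_{r=2}^dA_r(m)w_r,\qquad A_r(m):=\frac{g_r(d)-g_r(m)-g_r(d-m)}{r(r-1)} .
\end{gather*}
Here, $A_r(m)\geq0$ because $g_r(n)/n$ is non-decreasing. Direct computation gives $H(1,j)=\frac jd(V(j)-V(j-1))$, so that $V(j)=\sum_r\frac drA_r(1)w_r$. Thus,
\begin{gather*}
V(j)-\IE V(j-I)=\sum_{r=2}^dB_r(m)w_r,\qquad B_r(m):=\frac drA_r(1)\Big(1-\frac{(d-m)_r}{(d)_r}\Big)\geq0 .
\end{gather*}
This proves equality for $m\le1$. As $H(m,j)=H(d-m,j)$ and $B_r$ is non-decreasing, we may now assume $2\le m\le d/2$.

Both of the quantities
\begin{gather*}
n-g_2(n)=\int_0^1\frac{nu\,du}{n-1+u},\qquad n-g_3(n)=\int_0^1\Big(\frac{nu(1+u)}{n-1+u}+\frac{nu(1-u)}{n-2+u}\Big)du
\end{gather*}
are non-increasing in $n\geq3$. Hence, $A_2(1)\geq1/2$ and $A_3(1)\geq1/6$, which yields
\begin{gather}
B_2(m)\geq\frac m2-\frac{m(m-1)}{4(d-1)},\qquad B_3(2)\geq\frac13-\frac1{3(d-1)} .
\label{Bs}
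\end{gather}
Further, $U(n,n)-U(n-1,n-1)=1-\psi(1/n)$ implies
\begin{gather}
\sum_rA_r(m)=H(m,d)=\sum_{l=1}^m\Big(\psi\Big(\frac1l\Big)-\psi\Big(\frac1{d-l+1}\Big)\Big).
\label{total}
\end{gather}
We use $x/2\le\psi(x)\le x$. For $m=3$, (\ref{total}) is at most $3-\ln\frac92-\frac3{2(d-1)}$. Since $\ln\frac92>\frac32$, this is below the first bound in (\ref{Bs}). Passing from $m-1$ to $m$, where $4\le m\le d/2$, increases (\ref{total}) by at most $1/4$, and that bound by at least $1/4$. Hence, $H(m,j)\le H(m,d)w_2\le B_2(m)w_2$ for $m\geq3$.

For $m=2$, (\ref{stam}) gives $A_2(2)=\binom d2H(2,2)\le\frac d{2(d-1)}\le B_2(2)$. Moreover,
\begin{gather*}
H(2,d)\le2-\ln2-\frac1{2d}-\frac1{2(d-1)}\le\frac43-\frac5{6(d-1)}\le B_2(2)+B_3(2).
\end{gather*}
Therefore, $H(2,j)\le A_2(2)(w_2-w_3)+H(2,d)w_3\le B_2(2)w_2+B_3(2)w_3$.\qed

\medskip
The sharp narrow-sense constants require two further lemmas. From now on,
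\begin{gather*}
\lambda:=\frac{k^3}{18d^2},\qquad y:=\frac jk,\qquad p:=\frac rN,\qquad q:=1-p,\qquad\mu:=kp,\qquad z:=y\mu .
\end{gather*}
Inside expectations, $p$ and $\mu$ are evaluated at $r=R$. For $\gamma\geq0$ and $x:=(r+\gamma/2)/N$, set
\begin{gather*}
\chi_j(r,\gamma;s):=\frac j{s+1}\frac{(\Hyp_{N,r,j-1}(s)-\Bin_{j-1,x}(s))^2}{\Bin_{j-1,x}(s)},\\
\bar\chi(s):=\frac{9y^3}{2z^2}\,\frac{\Poi_z(s)}{s+1}\big((s-z)^2-s+\gamma(s-z)\big)^2,
\end{gather*}
with $0/0:=0$. If $Y=(R+\gamma/2)/N$, where $\gamma$ may depend on $R$, then convexity gives
\begin{gather}
\big(a_j(s)-b_j(s)\big)^2/b_j(s)\le\IE\chi_j(R,\gamma;s).
\label{convex}
\end{gather}
For $0\le\gamma\le\mu\le L$, the definition shows, with constants depending on $L$,
\begin{gather}
\bar\chi(0)+\bar\chi(1)=O(y^2\mu),\qquad\bar\chi(s)=O(y^3\mu^{s-2}s^4/s!),\quad s\geq2 .
\label{chibar}
\end{gather}

\begin{lemma}[Comparison of the rates]\label{chi}\text{}
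\begin{itemize}
\item[(i)] For $j\le k\le N/6$ and all $r$, we have $\sum_s\chi_j(r,0;s)\le C\lambda y\,(\min\{1,1/\mu\}+k/d)$ with an absolute constant $C$.
\item[(ii)] Fix $L$, and let $k\to\infty$ and $k/d\to0$. Uniformly in $j\le k$, $0<\mu\le L$, and $0\le\gamma\le\mu$, we have $\sum_s|\chi_j(r,\gamma;s)-\lambda\bar\chi(s)|=o(\lambda y)$.
\end{itemize}
\end{lemma}
\begin{proof}
We expand in Krawtchouk polynomials, cf.\ \cite{harremoes20}; estimates of the type (\ref{cauchy}) are known, see \cite{han26} and the references therein. We may assume $0<r<N$. Let $l:=j-1$, and code marked and unmarked items by $\sqrt{q/p}$ and $-\sqrt{p/q}$. Under sampling with replacement, the products of the codes over subsets of the $l$ draws form an orthonormal basis. Hence, $\Hyp_{N,r,l}/\Bin_{l,p}=\sum_tc_te_t$. Here, $e_t$ is the $t$-th elementary symmetric polynomial of the drawn codes, and $c_t=e_t(\xi)/\binom Nt$ for the vector $\xi$ of all $N$ codes.

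Since $\sum\xi_i=0$ and $\sum\xi_i^2=N$, we have $c_1=0$, $c_2=-1/(N-1)$, and $|\prod(1+\zeta\xi_i)|\le e^{N|\zeta|^2/2}$ for $\zeta\in\mathbb C$. Cauchy's estimate with $|\zeta|^2=t/N$ gives
\begin{gather}
e_t(\xi)^2\le(eN/t)^t\le e^t\tbinom Nt,\qquad\text{whence}\qquad\tbinom ltc_t^2\le(el/N)^t .
\label{cauchy}
\end{gather}
Consequently,
\begin{gather}
\frac{\Hyp_{N,r,l}(s)}{\Bin_{l,p}(s)}=1-\frac{K(s)}{N-1}+\epsilon(s),\quad K(s):=\binom s2\frac qp-s(l-s)+\binom{l-s}2\frac pq,
\label{kraw}
\end{gather}
where $\IE K(S)^2=\binom l2$ and $\IE\epsilon(S)^2\le2(el/N)^3$ for $S\sim\Bin_{l,p}$.

If a marked item is appended to the sample, then $K=e_2-\sqrt{q/p}\,e_1+q/p$ in terms of the $j$ codes. As $\Bin_{l,p}(s)/(s+1)=\Bin_{j,p}(s+1)/(jp)$, it follows for $jp\geq1$ that
\begin{gather*}
\IE\frac{K(S)^2}{S+1}\le\frac1{jp}\Big(\binom j2+\frac{jq}p+\frac{q^2}{p^2}\Big)\le\frac{3j^2}{jp}.
\end{gather*}
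Thus, $\sum_s\chi_j(r,0;s)=O\big(j^3d^{-2}(\min\{1,1/(jp)\}+j/d)\big)$, which implies (i).

For (ii), put $\omega:=\gamma/(2r)=O(k/d)$. For large $k$,
\begin{gather}
\Bin_{l,x}(s)/\Bin_{l,p}(s)=(1+\omega)^s(1-\omega p/q)^{l-s}\geq1/2 .
\label{shift}
\end{gather}
The $\chi^2$-divergence of $\Bin_{l,p}$ from $\Bin_{l,x}$ is $(1+\frac{(x-p)^2}{x(1-x)})^l-1=O(jk/d^2)$. With (\ref{kraw}), this gives $\sum_s\chi_j(r,\gamma;s)=O(\lambda y^2)$. In view of (\ref{chibar}), it suffices to treat $y\geq y_0$ for a fixed $y_0>0$. For each fixed $s$, we then have, uniformly,
\begin{gather*}
\Bin_{l,p}(s)\sim\Poi_z(s),\qquad 2pK(s)=(s-z)^2-s+o\big(s(s-1)+sz+z^2\big),
\end{gather*}
and the ratio (\ref{shift}) equals $1+\omega(s-z)+o(\omega(s+z))$. For all $s$, we have $\Bin_{l,p}(s)\le z^s/s!$ and $pK(s)=O(s(s-1)+sz+z^2)$, and the ratio is $1+O(\omega(s+z)2^s)$. After multiplication by $z^{-1}\sqrt{z^s/s!}$, the quantities $s(s-1)+sz+z^2$ and $\gamma(s+z)2^s$ are bounded by a fixed square-summable sequence, because $z\le L$ and $\gamma\le z/y_0$. Dominated convergence and (\ref{kraw}) therefore give, in $\ell^2$,
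\begin{gather*}
\frac{\Hyp_{N,r,l}(s)-\Bin_{l,x}(s)}{\sqrt{\Bin_{l,x}(s)}}=-\frac{j\sqrt{\Poi_z(s)}}{2zd}\big((s-z)^2-s+\gamma(s-z)\big)+o(k/d).
\end{gather*}
The main term has norm $O(k/d)$. Squaring and multiplying by $j/(s+1)$ proves (ii).\qed
\end{proof}

\begin{lemma}[Choice of the shift]\label{gamma}
For each $\mu>0$, there is $\gamma=\gamma(\mu)\in[0,\mu]$ such that $h_\mu(y):=\sum_s\bar\chi(s)$ satisfies $\int_0^1h_\mu(y)\,dy/y\le1$. The functions $h_\mu(y)/y$ are bounded and Lipschitz on $[0,1]$, uniformly in $\mu\le L$.
\end{lemma}
\begin{proof}
Let $i:=s+1$ and $g:=2-\gamma$. Then $(s-z)^2-s+\gamma(s-z)=((i-z)^2-i)-g(i-z)+g$, and the three terms are orthogonal under $\Poi_z$. Since $\Poi_z(s)/(s+1)=\Poi_z(i)/z$,
\begin{align*}
h_\mu(y)&=\frac9{2\mu^3}\Big(2z^2+g^2(1+z)-e^{-z}\big(z^2+g(1+z)\big)^2\Big)\\
&=\frac{9y^2}{2\mu}\Big(\gamma^*(z)+c(z)\big(\gamma-\gamma^*(z)\big)^2\Big),
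\end{align*}
where $\gamma^*(z):=2-z^2/(e^z-1-z)$ and $c(z):=(1+z)(1-(1+z)e^{-z})/z^2$. Both functions are smooth on $[0,\infty)$ and $\gamma^*(0)=0$. This proves the last assertion for any $\gamma\in[0,\mu]$. Further, $c\le1$, because $1-(1+z)e^{-z}\le\min\{z^2/2,z/2\}$.

Write $\gamma^*=2-2/f$ with $f(z)=\sum_{n\geq0}2z^n/(n+2)!$. Comparing coefficients gives $f\le(1-z/6)^{-2}$ on $[0,6)$ and $3f'\le(1+z/3)f\le f^2$. Hence, $\gamma^*(z)\le2z/3-z^2/18$ on $[0,6)$, and $0\le(\gamma^*)'\le2/3$. For $\mu\le9/2$, choose $\gamma:=\gamma^*(2\mu/3)$. Then the integral in question is at most
\begin{gather*}
\frac9{2\mu^3}\int_0^\mu z\Big(\frac{2z}3-\frac{z^2}{18}+\frac49\Big(z-\frac{2\mu}3\Big)^2\Big)dz=\frac9{2\mu^3}\Big(\frac{2\mu^3}9-\frac{\mu^4}{72}+\frac{\mu^4}{81}\Big)\le1 .
\end{gather*}
For $\mu>9/2$, choose $\gamma:=2$. By the first formula for $h_\mu$, the integral is at most $9/(2\mu)<1$.\qed
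\end{proof}

Fix $L$ and put $\gamma(0):=0$. The \emph{shifted approximation} is defined by $Y:=(R+\gamma(\mu)/2)/N$ on $\{\mu\le L\}$ and $Y:=R/N$ otherwise. We write $h(y):=\IE[h_\mu(y);\,0<\mu\le L]$.

\medskip
\noindent\textsc{Proof of Theorem \ref{kl}.}
We first show $(\cN)$.

\emph{Non-asymptotic upper bound.} Take $Y=R/N$. Then $a_j=b_j$ for $j\le2$, which settles $k\le2$. For $k\geq3$, convexity, (\ref{stam}), and (\ref{moments}) bound (\ref{girsanov}) by
\begin{gather}
\IE\int_0^\infty\frac{(J_t)_3\,dt}{2(d-2)(d-k+1)}\le\frac{(k)_3}{2(d-2)(d-k+1)}\le\frac{k^3}{d^2},\qquad k\le d/2 .
\label{easy}
\end{gather}
For $k>d/2$, let $G(j):=U(N,j-1)$ and $G(0):=0$. By convexity and (\ref{ratio}), the integrand of (\ref{girsanov}) in state $j$ is at most $\sum_sa_j(s)(G(j)-G(j-s-1))+j$. Hence, (\ref{girsanov}) is at most $G(k)+k$. Since $U(N,N)\le N$, convexity gives $G(k)\le k$, and $2k\le8k^3/d^2$.

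\emph{Asymptotic upper bound.} For the shifted approximation, (\ref{convex}) and Lemma \ref{chi} bound (\ref{girsanov}) by
\begin{gather*}
\lambda\,\IE\int_0^\infty h(J_t/k)\,dt+\lambda\big(C/L+o(1)\big).
\end{gather*}
Let $\theta:=\IP(\mu\le L)$; if $\theta=0$, then $h=0$. Otherwise, put $W(y):=\int_0^yh(u)\,du/u$. This function is non-decreasing with a Lipschitz derivative, and $W(1)\le\theta$ by Lemma \ref{gamma}. The part $a_j'$ of the rates due to $\{\mu\le L\}$ satisfies $\sum_s(s+1)a_j'(s)=\theta j$ and $\sum_s(s+1)^2a_j'(s)\le\theta j(1+L)$. In state $j$, the process $W(J_t/k)$ thus decreases at an expected rate of at least $\theta(h(y)-O(y/k))$. Consequently, $\IE\int h(J_t/k)\,dt\le1+O(1/k)$. Now let $k\to\infty$ and then $L\to\infty$.

\emph{Lower bound.} In Lemma \ref{ties}, take $\rho_j=1/d$. Let $Z\geq0$ be the product over all blocks of $1-\varphi_j(i)$, where $i$ is the size of the block and $j$ is the number of survivors before it. Then $\IE_QZ\le1$ for $Q\in\mathcal C_k$. For $R\equiv1$, the only non-zero rates are $a_j(0)=j(d-j)/(d-1)$ and $a_j(1)=\binom j2/(d-1)$. Note that $1-\varphi_j(1)\geq(d-j)/(d-1)$. From $\ln(1-u)\geq-u/(1-u)$ and $\ln(1+u)\geq u/(1+u/2)$ for $0\le u<1$, we get
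\begin{gather*}
\sum_sa_j(s)\ln\big(1-\varphi_j(s+1)\big)\geq\binom j3\frac1{d^2}\Big(-1+\frac2{1+k/(3d)}\Big).
\end{gather*}
By (\ref{moments}), $\IE\int\binom{J_t}3dt\geq\binom k3/3$. Hence, in continuous time, $\IE\ln Z$ is at least the asserted lower bound. For the discretized law and $0<\eps<1$, the variational inequality for relative entropy gives $D(P_k\|Q)\geq\IE_{P_k}\ln(\eps+(1-\eps)Z)$. Let $\delta\to0$ and then $\eps\to0$.

Next, we prove $(\cW)$. Let $J_t$ be the number of survivors among the first $k$ components after round $t$. Observing the $M_t$ as well can only increase the relative entropy. By the chain rule and Lemma \ref{round},
\begin{gather*}
D(P_k\|\hat P_k)\le\IE\sum_{t\geq1}H(M_t,J_{t-1})\le\IE\sum_{t\geq1}\big(V(J_{t-1})-V(J_t)\big)=V(k).
\end{gather*}
Now let $M\equiv1$. Then both inequalities are equalities, and $\hat P_k=Geo(1/d)^{\otimes k}$. We claim that the density $Z^*:=dP_k/d\hat P_k$ satisfies
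\begin{gather}
\IE_QZ^*\le1\qquad\text{for all }Q\in\mathcal C_k ;
\label{evalue}
\end{gather}
this is a sequential analogue of the optimality arguments in \cite{diaconis80,song24}. It suffices to take $Q=F^{\otimes k}$. With $f:=dF/dGeo(1/d)$, we have $\IE_QZ^*=\IE_P\prod_{i\le k}f(\tau_i)$. Let $m_t:=\IE[f(\tau_1)\,|\,\tau_1>t]$, so that $m_0=1$ and $m_{t-1}=m_t+(f(t)-m_t)/d$. By convexity of $u\mapsto u^j$,
\begin{gather*}
\Big(1-\frac jd\Big)m_t^j+\frac jd\,m_t^{j-1}f(t)\le m_{t-1}^j .
\end{gather*}
Hence, $m_t^{J_t}\prod_{i\le k:\,\tau_i\le t}f(\tau_i)$ is a non-negative supermartingale, and Fatou's lemma gives (\ref{evalue}). Finally, $D(P_k\|Q)\geq\IE_P\ln Z^*-\ln\IE_QZ^*\geq V(k)$.\qed

\section{Proofs from Section \ref{sec:tv}}
\label{app:tv}

\noindent\textsc{Proof of Lemma \ref{profile}.}
Poisson laws have monotone likelihood ratios, and the derivative of $u\mapsto\Poi_u(\{0,\ldots,n\})$ is $-\Poi_u(n)$. Further, $\sqrt u\Poi_u(n)$ is maximal at $u=n+1/2$. These maxima decrease in $n$, as $\int_{n-1/2}^{n+1/2}\ln u\,du\le\ln n$, so they are at most $(2e)^{-1/2}$. Thus, for $x\le x'$,
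\begin{gather}
\|\Poi_x-\Poi_{x'}\|=\max_n\int_x^{x'}\Poi_u(n)\,du\le\sqrt{2/e}\,\big(\sqrt{x'}-\sqrt x\big).
\label{poi}
\end{gather}
Define $\bar\Phi$ like $\Phi$, but with $(r^2-r)^+\le\langle r\rangle$ in place of $\langle r\rangle$. By (\ref{poi}), $\Phi\le\bar\Phi\le\sqrt\lambda$. In the supremum, bounded $r$ contribute $O(\lambda)$, while $r-\sqrt{r^2-r}\to1/2$ as $r\to\infty$. This gives the upper bound in
\begin{gather}
\Phi(\lambda)\sim\bar\Phi(\lambda)\sim\sqrt{\lambda/(2e)},\qquad\lambda\to0 .
\label{small}
\end{gather}
For the lower bound, take $n=0$ and an integer $r\sim(2\lambda)^{-1/2}$. The two lower bounds in the lemma follow from $r=1$, and from $r\to\infty$ with the central limit theorem. Thinning shows monotonicity, and convolution shows subadditivity. With $\Phi(0+)=0$, continuity follows.\qed

\medskip
We use two more facts. In (\ref{moments}), $\Psi(2)$ equals $2-\IE R/N$, resp.\ $2-\IE Y$. If $\Psi(2)\to2$ and $k\to\infty$, the variance of $J_t/k$ tends to zero, and dominated convergence gives
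\begin{gather}
\int_0^\infty\IE\big|J_t/k-e^{-t}\big|\,dt\to0 .
\label{fluid}
\end{gather}
Further, let $T_t$ count the blocks of size three up to time $t$, and let $A_t$ be its compensator. By the time-change theorem for counting processes, see \cite{bremaud81}, $T_t=\Pi(A_t)$ for a unit Poisson process $\Pi$ on an extended space, for which the $A_t$ are stopping times. By optional stopping, for every constant $x\geq0$,
\begin{gather}
\IE|T_t-\Pi(x)|=\IE|A_t-x|,\qquad 0\le t\le\infty .
\label{timechange}
\end{gather}

\medskip
\noindent\textsc{Proof of Theorem \ref{tv}.}
We first show $(\cN)$. In Steps 1--4, we consider a sequence along which $k\to\infty$ and $\lambda\to\lambda_0\in[0,\infty)$, so that $k/d\to0$. We pass to subsequences freely. By Lemma \ref{profile}, $\Phi(\lambda)\asymp\sqrt\lambda$.

\emph{Step 1: lower bound.} If $\lambda_0>0$, fix any $r>0$ and $n_0\in\IN_0$. If $\lambda_0=0$, take $n_0=0$ and integers $r\sim(2\lambda)^{-1/2}$. Let $R\in\{\lfloor r\rfloor,\lceil r\rceil\}$ have mean $r$. Put $\nu:=\lambda r^2$, $\nu':=\lambda\langle r\rangle<\nu$, and $\rho:=r/d\asymp k^{-3/2}$. By (\ref{poi}), (\ref{small}), and the continuity of $\Phi$, it suffices to show that
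\begin{gather}
\Delta^\cN(k,d)\geq(1-o(1))\int_{\nu'}^\nu\Poi_u(n_0)\,du .
\label{lower}
\end{gather}
Let $\alpha_j(s):=a_j(s)/\binom j{s+1}=\IE[(R)_s(N-R)_{j-1-s}]/(N)_{j-1}$. For $s\le2$, this is $(1+o(1))\IE(R)_s/d^s$, uniformly in $s<j\le k$. Also, $\alpha_j(s)\le(\lceil r\rceil/N)^s$ for all $s$. Hence,
\begin{gather}
a_j(0)\sim j,\qquad a_j(1)=\tfrac12\rho j^2+o(jk^{-1/2}),\qquad\sum_{s\geq2}(s+1)^2a_j(s)=O(j/k).
\label{sparse}
\end{gather}
In Lemma \ref{ties}, take $\rho_j:=\alpha_j(1)/\alpha_j(0)\sim\rho$. Then
\begin{gather*}
\sum_sa_j(s)\varphi_j(s+1)=-\binom j3\kappa_j,\qquad\kappa_j:=\frac{\alpha_j(1)^2}{\alpha_j(0)}-\alpha_j(2)\sim\frac{18(\nu-\nu')}{k^3}.
\end{gather*}
The equivalence is immediate for fixed $r$. For integer $r$, it follows from the identity $\kappa_j=\alpha_j(1)(N-j+2)/(N-r-j+3)_2$.

Let $u(j,n):=\IP(n+\Pi(\nu y^3)>n_0)$ and $w(j,n):=u(j,n+1)-u(j,n)=\Poi_{\nu y^3}(n_0-n)$. Regarding $j$ as a real variable, $\partial_ju=\rho^2j^2w/6$ and $\partial_j^2u=O(k^{-2})$. Start a process $S$ at $u(k,0)$, and add $w(j,n)\varphi_j(i)$ whenever a block of size $i$ dies in state $(J,T)=(j,n)$. The corresponding increment of $E:=S-u(J,T)$ is
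\begin{gather*}
\tfrac13w\rho^2j^2+o(k^{-1})\ \ (i=1),\qquad-\tfrac23w\rho j+o(k^{-1/2})\ \ (i=2),\qquad O(i/k)\ \ (i\geq3).
\end{gather*}
By (\ref{sparse}), the leading terms of the drift of $E$ cancel. Both the drift and the rate of the quadratic variation are $o(j/k)$. By (\ref{moments}) and Doob's inequality, $\sup_t|E_t|\to0$ in probability.

Fix $\eps>0$, and let $\sigma\le\infty$ be the first time with $|E|>\eps$. Then $S_\sigma$ depends only on the pattern of ties. For large $k$, it lies in $[-2\eps,1+2\eps]$ for every pattern, because $E$ has jumps $o(1)$ for $i\le3$ and $S$ does not move for $i\geq4$. Lemma \ref{ties} gives $\IE_QS_\sigma\geq u(k,0)$ for $Q\in\mathcal C_k$. In contrast, under the rates $a$,
\begin{align*}
u(k,0)-\IE S_\sigma&=\IE\int_0^\sigma w(J_t,T_t)\binom{J_t}3\kappa_{J_t}\,dt\\
&\sim(\nu-\nu')\int_0^\infty3e^{-3t}\Poi_{\nu e^{-3t}+\nu'(1-e^{-3t})}(n_0)\,dt=\int_{\nu'}^\nu\Poi_u(n_0)\,du .
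\end{align*}
Here, we used $\IP(\sigma<\infty)\to0$, (\ref{fluid}), and (\ref{timechange}) with $x=\nu'(1-e^{-3t})$. Dividing by $1+4\eps$ and letting $\eps\to0$ proves (\ref{lower}).

\emph{Step 2: removing shocks.} For the upper bound, let the laws of $R$ be arbitrary. Let $B$ be a set of values of $R$. Then $(X_1,\ldots,X_k)$ is the componentwise minimum $X'\wedge X''$ of independent vectors, where $X''$ collects the shocks with $r\in B$. Let $\hat X''$ be the approximation of $X''$ based on $Y=R/N$. Let $\hat X'$ be any extendible approximation of $X'$, all vectors being independent. Then $\hat X'\wedge\hat X''$ is an extendible Marshall--Olkin vector. Comparing via $X'\wedge\hat X''$, and using (\ref{girsanov}), Lemma \ref{chi}(i), and Pinsker's inequality, its distance from $X'\wedge X''$ is at most
\begin{gather*}
\big(C\lambda\,\IE[\min\{1,1/\mu\}+k/d;\,R\in B]\big)^{1/2}+\|\mathcal L(X')-\mathcal L(\hat X')\| .
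\end{gather*}
The second term is absent if $\IP(R\in B)=1$. Otherwise, after rescaling time, $X'$ is the model with $R$ conditioned on $R\notin B$. Take $B=\{\mu>L\}$ with $L$ arbitrarily large. It remains to find an approximation within $\Phi(\lambda)+o(\sqrt\lambda)$ under the assumption that $\mu\le L$ almost surely. We may also assume that $\IE\mu$ converges, and that $\lambda\IE R^2\sim k\,\IE\mu^2/18$ either tends to infinity or is bounded. Note that (\ref{fluid}) now applies.

\emph{Step 3: the case $\lambda\IE R^2\to\infty$.} Let $P$ and $Q$ be the laws of the given chain and of its shifted approximation. Put $f_j(s):=a_j(s)/b_j(s)-1$. By (\ref{convex}) and Lemma \ref{chi}(ii), $\sum_sb_j(s)f_j(s)^2\le\lambda h(y)+o(\lambda y)$. We claim that, uniformly in $j$,
\begin{gather}
\sum_sb_j(s)f_j(s)^2\min\{1,|f_j(s)|/\sqrt\lambda\}=o(\lambda y).
\label{lindeberg}
\end{gather}
By (\ref{convex}), (\ref{chibar}), and Lemma \ref{chi}(ii), it suffices to consider $y\geq y_0>0$ and one fixed $s$. If $\IE\mu\to0$ and $s\neq2$, the same estimates give $b_j(s)f_j(s)^2=o(\lambda)$. In all other cases, $k\,\IE\mu^s\to\infty$. As $b_j(s)$ is at least a constant multiple of $k\,\IE\mu^s$, and $b_j(s)f_j(s)^2=O(\lambda)$, we get $f_j(s)=o(\sqrt\lambda)$. This proves (\ref{lindeberg}).

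We now apply Lindeberg's method. For a standard normal $G$, let $F(\zeta,v):=\IE(1-\zeta e^{\sqrt vG-v/2})^+$. Then $0\le F\le1$, $|\zeta F_\zeta|\le1$, and
\begin{gather*}
2F_v=\zeta^2F_{\zeta\zeta}=(2\pi v)^{-1/2}\exp\big(-(\ln\zeta-v/2)^2/(2v)\big).
\end{gather*}
Fix $\eps>0$. For $\eps\lambda\le v\le(1+\eps)\lambda$ and $f\geq-1$, it follows that
\begin{gather*}
F(\zeta(1+f),v)-F(\zeta,v)-f\zeta F_\zeta=f^2F_v+O\big(\lambda^{-1/2}f^2\min\{1,|f|/\sqrt\lambda\}\big).
\end{gather*}
For $|f|\le1/2$, this is Taylor's formula. Otherwise, each term is $O(\lambda^{-1/2}f^2)$ and the minimum is bounded away from zero.

Under $Q$, the density process $Z_t$ of $P$ is a martingale that is multiplied by $1+f_j(s)$ at rate $b_j(s)$. Put $v(t):=\lambda(\eps+\int_t^\infty h(e^{-u})\,du)$, which is at most $(1+\eps)\lambda$ by Lemma \ref{gamma}. Since $h$ is Lipschitz and $0\le F_v=O(\lambda^{-1/2})$, the drift of $F(Z_t,v(t))$ is at most
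\begin{gather*}
O(\sqrt\lambda)\,|J_t/k-e^{-t}|+o(\sqrt\lambda)\,J_t/k .
\end{gather*}
By Jensen's inequality, (\ref{moments}), and (\ref{fluid}),
\begin{gather*}
\|P-Q\|=\IE_Q(1-Z_\infty)^+\le\IE_QF(Z_\infty,\eps\lambda)\le F(1,(1+\eps)\lambda)+o(\sqrt\lambda).
\end{gather*}
Finally, $F(1,v)=\|\mathrm N(0,1)-\mathrm N(\sqrt v,1)\|$. By Lemma \ref{profile}, $F(1,(1+\eps)\lambda)\le\Phi(\lambda)+\sqrt{\eps\lambda}$. Let $\eps\to0$.

\emph{Step 4: the case $\lambda\IE R^2=O(1)$.} Now $\IE\mu\to0$, so there are $\eps_k\to0$ with $\IP(\mu>\eps_k)\to0$. By Step 2, we may assume $\mu\le\eps_k$. The case $R\equiv0$ is trivial and is excluded. Let $b^0$ be the rates for $Y=R/N$. By (\ref{convex}), (\ref{chibar}), and Lemma \ref{chi}(ii),
\begin{gather}
\sum_{s\neq2}\big(a_j(s)-b_j^0(s)\big)^2/b^0_j(s)=o(\lambda y).
\label{nottwo}
\end{gather}
By (\ref{ratio}), $\Hyp_{N,r,j-1}(2)/\Bin_{j-1,p}(2)=(1-1/r)(1+O(k/d))$ for $r\geq1$. Hence, for $j\geq3$,
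\begin{gather}
b_j^0(2)\sim\binom j3\frac{\IE R^2}{d^2},\qquad\frac{a_j(2)}{b^0_j(2)}=1-(1+o(1))\frac{\IE R}{\IE R^2}+O(k/d).
\label{two}
\end{gather}
If $\lambda_0=0$, put $\tilde R:=R$. If $\lambda_0>0$, let $\tilde R$ equal $R$ or $\IE R$ according to an independent coin, chosen such that $\IE\tilde R^2=\max\{(\IE R)^2,\IE(R)_2\}$. Let $Q$ be the chain with $Y=\tilde R/N$ and rates $b$. Put $\nu:=\lambda\IE\tilde R^2$ and $f:=\IE(R)_2/\IE\tilde R^2-1\in[-1,0]$. Note that $|f|\nu\le\lambda\IE R=O(\sqrt\lambda)$. Let $\tilde Q$ arise from $Q$ by multiplying each $b_j(2)$ by $1+f$.

We claim that $\|P-\tilde Q\|=o(\sqrt\lambda)$. To see this, change the rates of $P$ into those of $\tilde Q$ in two stages. A first change with $\chi^2$-sum $o(\lambda y)$ costs $o(\sqrt\lambda)$, by (\ref{girsanov}) and Pinsker's inequality. A second change by a total amount of $o(\sqrt\lambda\,y)$ costs $o(\sqrt\lambda)$ by coupling, as single deaths occur at rate at least $j/2$, so that $\IE\int J_t\,dt\le2k$.
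\begin{itemize}
\item If $\lambda_0=0$, the first stage covers $s\neq2$, by (\ref{nottwo}). The second covers $s=2$, by (\ref{two}) and $k/d=o(\sqrt\lambda)$.
\item If $\lambda_0>0$, the first stage covers $s\le1$. Indeed, $b_j(s)\sim b_j^0(s)\sim\binom j{s+1}\IE p^s$, and $\IE\tilde R=\IE R$ gives $b_j(s)-b_j^0(s)=O(j^3\IE p^2)$. As $k^3\IE p^2=O(1)$ and $k\,\IE p^2\le\eps_k\IE p$, we obtain $(b_j(s)-b_j^0(s))^2/b_j(s)=o(y)$, and (\ref{nottwo}) applies. The second stage covers $s=2$ by (\ref{two}). It also covers $s\geq3$, since these rates sum to at most $j\eps_k\IE\mu^2=o(y)$ in both chains.
\end{itemize}

The density of $\tilde Q$ with respect to $Q$ is $(1+f)^{T_\infty}e^{-fA_\infty}$. The function $(n,x)\mapsto(1-(1+f)^ne^{-fx})^+$ is $|f|$-Lipschitz in each argument, and $\IE_Q|A_\infty-\nu|=o(\nu)$ by (\ref{fluid}). With (\ref{timechange}), we conclude that
\begin{gather*}
\|P-Q\|\le\big\|\Poi_{\lambda\IE(R)_2}-\Poi_{\lambda\IE\tilde R^2}\big\|+o(\sqrt\lambda).
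\end{gather*}
If $\lambda_0>0$, the first term is at most $\Phi(\lambda)$, by (\ref{poi}) and $\IE(R)_2\geq\langle\IE R\rangle$. If $\lambda_0=0$, it is at most $\bar\Phi(\lambda)\sim\Phi(\lambda)$, since $\IE(R)_2\geq(r^2-r)^+$ for $r:=\sqrt{\IE R^2}$.

\emph{Step 5: conclusion.} Steps 1--4 give $\Delta^\cN(k,d)\sim\Phi(\lambda)$ for bounded $\lambda$. If $\lambda\to\infty$, both sides tend to one, by monotonicity in $k$ and $\Phi(\lambda)\geq1-e^{-\lambda}$. This proves the uniform equivalence.

The bound $\Delta^\cN(k,d)\le k^{3/2}/d$ follows from (\ref{easy}) and Pinsker's inequality if $k\le d/2$. Otherwise, it is trivial, because $k^{3/2}\geq2k-1\geq d$. For $k$ above an absolute constant, the lower bound $c\min\{1,k^{3/2}/d\}$ follows from the equivalence. For the remaining $k$, it suffices to show $\Delta^\cN(3,d)\geq1/(5d)$. Take $R\equiv r:=\lfloor N/2\rfloor$ and $\rho_3=1$. The test $\varphi_3(I_1)$ takes values in $[-2/3,1]$ and has non-negative mean on $\mathcal C_3$. Under the rates $a$, its mean is
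\begin{gather*}
\frac{(N-2r)^2-N}{\Psi(3)\,N(N-1)}\le-\frac1{3N}.
\end{gather*}
This completes the proof of $(\cN)$.

Next, we prove $(\cW)$. For the non-asymptotic statement, we may assume $k^{3/2}\le d/2$. Let $I_t:=J_{t-1}-J_t$, $p_t:=M_t/d$, and $q_t:=1-p_t$. By (\ref{ratio}), the log-likelihood ratio of $P_k$ and $\hat P_k$, with the $M_t$ observed as well, is
\begin{gather*}
\Lambda=U(d,k)-\sum_tW_t,\qquad W_t:=U(M_t,I_t)+U(d-M_t,J_t)-U(d,J_t).
\end{gather*}
Since $u\mapsto-\ln(1-u)$ has derivative at least one, $2d\,W_t\geq(I_t)_2+(J_t)_2\,p_t/q_t$. If $q_t=0$, then $J_t=0$, and all quotients by $q_t$ are read as zero. With $\xi_t:=I_t-p_tJ_{t-1}$, we have $J_t^2p_t/q_t=I_tJ_t-J_{t-1}\xi_t+\xi_t^2/q_t$. Therefore,
\begin{gather*}
2d\,W_t\geq\binom{J_{t-1}}2-\binom{J_t}2-J_{t-1}\xi_t-\frac{J_tp_t}{q_t}.
\end{gather*}
Given the past and $M_t$, the variable $\xi_t$ is centered with variance at most $p_tJ_{t-1}$. Further, $\IE\sum_tp_tJ_{t-1}=k$. Hence, $\IE(\sum_tJ_{t-1}\xi_t)^2\le k^3$ and $\IE\sum_tJ_tp_t/q_t\le k$. Since $U(d,k)\le k(k-1)/(2d)+k^3/d^2$, we obtain $\IE\Lambda^+\le k(k-1)/(4d)+2k^{3/2}/d$. Jensen's inequality gives
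\begin{gather*}
\|P_k-\hat P_k\|\le\IE\big[1-e^{-\Lambda^+}\big]\le1-e^{-k(k-1)/(4d)}+2k^{3/2}/d .
\end{gather*}

For the lower bound, let $M\equiv1$ and recall (\ref{evalue}). The holding times $G_j\sim Geo(j/d)$ in the states $j$ are independent. Up to an additive constant,
\begin{gather*}
\ln Z^*=\sum_{j=1}^kG_j\ln\frac{1-j/d}{(1-1/d)^j}.
\end{gather*}
The logarithms on the right lie in $[-j^2/d^2,0]$. Thus, $\ln Z^*$ has variance at most $k^3/d^2$, and its mean is $V(k)\geq k(k-1)/(4d)$. The test $\min\{1,Z^*e^{-V(k)}\}$ has mean at most $e^{-V(k)}$ under $Q\in\mathcal C_k$. Under $P_k$, its mean is at least $1-\IE(V(k)-\ln Z^*)^+\geq1-k^{3/2}/d$. This proves the non-asymptotic statement.

If $k\to\infty$ and $k^2/d$ is bounded, the error $k^{3/2}/d$ is negligible compared with $1-e^{-k^2/(4d)}$. If $k^2/d\to\infty$, monotonicity in $k$ shows that $\Delta^\cW(k,d)\to1$.\qed

\begin{thebibliography}{99}
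\bibitem{arnold75} B.C. Arnold, A characterization of the exponential distribution by multivariate geometric compounding, Sankhy\=a A 37 (1975) 164--173.
\bibitem{marshall67} A.W. Marshall, I. Olkin, A multivariate exponential distribution, J. Amer. Statist. Assoc. 62 (1967) 30--44.
\bibitem{mss} J.-F. Mai, M. Scherer, N. Shenkman, Multivariate geometric distributions, (logarithmically) monotone sequences, and infinitely divisible laws, J. Multivariate Anal. 115 (2013) 457--480; version with erratum: arXiv:2002.00767.
\bibitem{esary73} J.D. Esary, A.W. Marshall, Multivariate geometric distributions generated by a cumulative damage process, Tech. report, Naval Postgraduate School, 1973.
\bibitem{gnedin08} A. Gnedin, J. Pitman, Moments of convex distribution functions and completely alternating sequences, IMS Collections 2 (2008) 30--41.
\bibitem{shenkman17} N. Shenkman, A natural parametrization of multivariate distributions with limited memory, J. Multivariate Anal. 155 (2017) 234--251.
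\bibitem{shenkman20} N. Shenkman, A primer on the characterization of the exchangeable Marshall--Olkin copula via monotone sequences, Braz. J. Probab. Stat. 34 (2020) 127--135.
\bibitem{mai13} J.-F. Mai, M. Scherer, Extendibility of Marshall--Olkin distributions and inverse Pascal triangles, Braz. J. Probab. Stat. 27 (2013) 310--321.
\bibitem{mai16} J.-F. Mai, S. Schenk, M. Scherer, Exchangeable exogenous shock models, arXiv:1602.01955.
\bibitem{brueck23} F. Br\"uck, J.-F. Mai, M. Scherer, Exchangeable min-id sequences: characterization, exponent measures and non-decreasing id-processes, arXiv:2010.03279.
\bibitem{mai20} J.-F. Mai, The infinite extendibility problem for exchangeable real-valued random vectors, arXiv:1907.04054.
\bibitem{diaconis80} P. Diaconis, D. Freedman, Finite exchangeable sequences, Ann. Probab. 8 (1980) 745--764.
\bibitem{song24} R. Song, K.M. Attiah, W. Yu, Coded downlink massive random access and a finite de Finetti theorem, preprint, 2024.
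\bibitem{gavalakis24} L. Gavalakis, O. Johnson, I. Kontoyiannis, Finite de Finetti bounds in relative entropy, arXiv:2407.12921.
\bibitem{stam78} A.J. Stam, Distance between sampling with and without replacement, Statist. Neerlandica 32 (1978) 81--91.
\bibitem{sloot22} H. Sloot, Implementing Markovian models for extendible Marshall--Olkin distributions, Depend. Model. 10 (2022), doi:10.1515/demo-2022-0151.
\bibitem{bremaud81} P. Br\'emaud, Point Processes and Queues: Martingale Dynamics, Springer, 1981.
\bibitem{gnedin05} A. Gnedin, J. Pitman, Regenerative composition structures, Ann. Probab. 33 (2005) 445--479.
\bibitem{johnson24} O. Johnson, L. Gavalakis, I. Kontoyiannis, Relative entropy bounds for sampling with and without replacement, arXiv:2404.06632.
\bibitem{harremoes20} P. Harremo\"es, F. Mat\'u\v{s}, Bounds on the information divergence for hypergeometric distributions, arXiv:2002.03002.
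\bibitem{han26} Y. Han, J. Niles-Weed, Elementary symmetric polynomial inequalities for centered vectors and matrices, arXiv:2607.23836.
\end{thebibliography}
\end{document}
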